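\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}_{\mathrm m}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}^{\hat\mu}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
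\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Ap}{Ap}

\title{The monodromy property for non-degenerate Calabi--Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halle and Nicaise asked whether every pole of the motivic zeta function of a Calabi--Yau variety over $\bC((t))$ gives an eigenvalue of the monodromy.
We study complete intersections in toric varieties whose equations are non-degenerate with respect to their Newton subdivision.
We answer the question affirmatively, in every dimension and codimension, when the subdivision is simplicial.
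This is the case whenever the valuations of the coefficients are generic.
For an arbitrary subdivision, we prove the same statement for the Hodge--Deligne specialization of the zeta function.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Our purpose is to relate three objects attached to a degeneration of Calabi--Yau complete intersections:
\begin{itemize}
\item the poles of its motivic zeta function,
\item the eigenvalues of its monodromy, and
\item the critical points of a function on the toric stack defined by its Newton subdivision.
\end{itemize}
Let $X$ be a smooth, proper and geometrically connected variety over $K:=\bC((t))$ with a nowhere vanishing top form $\omega$.
Its motivic zeta function $Z_{X,\omega}(T)$ is a power series over the localized equivariant Grothendieck ring $\cM$ of complex varieties.
It records the motivic volumes of $X$ over all finite extensions of $K$ \cite{HN18}.
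Write $\bL$ for the class of the affine line, and $\ee(c):=\exp(2\pi\sqrt{-1}\,c)$.
For a finite set $\Lambda\subset\bQ$, we say that a series \emph{has poles in $\Lambda$} if it is a polynomial in $T$ and the elements $(1-\bL^aT^b)^{-1}$ with $a\in\bZ$, $b\in\bZ_{>0}$ and $a/b\in\Lambda$.
The variety $X$ has the \emph{monodromy property} if $Z_{X,\omega}(T)$ has poles in a set $\Lambda$ such that $\ee(c)$ is an eigenvalue of the monodromy on $H^\ast(X_{\overline K},\overline\bQ_\ell)$ for every $c\in\Lambda$.
Halle and Nicaise asked whether this always holds.
Their question is the global counterpart of the monodromy conjecture of Igusa, Denef and Loeser.

We treat the complete intersections of Batyrev and Borisov \cite{Bat94,BB96}.
Let $n$ and $r$ be positive integers, $M'$ a lattice of rank $n+r$, and $N'$ its dual.
Let $\Delta_1,\dots,\Delta_r\subset M'_\bR$ be lattice polytopes whose sum $\Delta$ is reflexive, and let $f_i\in K[M']$ have Newton polytope $\Delta_i$.
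We put
\begin{align}
M:=M'\oplus\bigoplus_{i=1}^r\bZ e_i,\quad
N:=N'\oplus\bigoplus_{i=1}^r\bZ e_i^\ast,\quad
d:=n+2r,\quad \beta:=e_1+\dots+e_r,
\end{align}
and write $F:=\sum_i z^{e_i}f_i=\sum_{a\in A}c_az^a$ with $A\subset M$ and $c_a\in K^\times$.
Let $C\subset M_\bR$ be the cone generated by $A$.
Let $\nu\colon C\to\bR$ be the largest convex, positively homogeneous function with $\nu(a)\le\val(c_a)$ for all $a\in A$.
Its domains of linearity and their faces form a fan $\sS$, the \emph{Newton subdivision}.
For $\xi\in\sS$, the \emph{initial form} of $F$ is
\begin{align}
F_\xi:=\sum_{a\in A\cap\xi,\ \val(c_a)=\nu(a)}\overline{c}_az^a=\sum_{i=1}^r z^{e_i}f_{i,\xi}\in\bC[M],
\end{align}
where $\overline c_a$ is the leading coefficient of $c_a$.
We call $(f_1,\dots,f_r)$ \emph{non-degenerate} if $F_\xi$ defines a smooth subscheme of $\operatorname{Spec}\bC[M]$ for every non-zero cone $\xi\in\sS$.

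Assume that this holds.
Take a smooth projective toric variety $P$ whose fan $\Sigma$ refines the normal fan of $\Delta$.
The equations $f_1=\dots=f_r=0$ define a smooth subvariety $X\subset P_K$ of dimension $n$, with the regular form
\begin{align}
\omega:=\operatorname{Res}\frac{d\log z_1\wedge\dots\wedge d\log z_{n+r}}{f_1\cdots f_r}.
\end{align}
We call $X$ a \emph{non-degenerate Calabi--Yau complete intersection} if it is geometrically connected and $\omega$ has no zeros.
For $n\le3$, one can always choose $P$ so that $\omega$ has no zeros, by resolving a maximal projective crepant partial resolution (cf.~\cite{Bat94}).
Our first result is the following.

\begin{theorem}\label{th:main}
Let $X$ be a non-degenerate Calabi--Yau complete intersection whose Newton subdivision $\sS$ is simplicial.
Then $X$ has the monodromy property.
\end{theorem}

Each minimal linear relation among the elements of $A$ defines a hyperplane in $\bR^A$.
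If the vector $(\val(c_a))_a$ lies on none of them, then the exponents of each $F_\xi$ are linearly independent.
Non-degeneracy and simpliciality are then automatic, and we obtain:

\begin{corollary}\label{cr:generic}
Fix $A$ and $P$.
There are finitely many hyperplanes in $\bR^A$ with the following property.
If $(\val(c_a))_{a\in A}$ avoids them, then $X$ is smooth, and it has the monodromy property whenever it is Calabi--Yau with volume form $\omega$.
In particular, a hypersurface of degree $n+2$ in $\bP^{n+1}_K$ whose coefficients have generic valuations has the monodromy property, for every $n$.
\end{corollary}

The second result needs no assumption on $\sS$.
Let $E\colon\cM\to\bZ[x^{\pm1},y^{\pm1}]$ be the Hodge--Deligne polynomial, so that $E(\bL)=xy$.

\begin{theorem}\label{th:hodge}
Let $X$ be any non-degenerate Calabi--Yau complete intersection.
Then $E(Z_{X,\omega}(T))$ has poles in a finite set $\Lambda\subset\bQ$ such that $\ee(c)$ is a monodromy eigenvalue of $X$ for every $c\in\Lambda$.
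\end{theorem}

We do not know whether Theorem \ref{th:hodge} holds before applying $E$, and we prove nothing about degenerate equations.

The proofs go as follows.
Each vertex of the tropicalization of $X$ gives a candidate pole.
Some of the candidates do not correspond to eigenvalues (Example \ref{eg:fake}), so one has to explain why they cancel.
We refine $\sS$ to a simplicial fan, and consider a general function $W$ on the associated toric stack whose monomials generate the dual cone $C^\vee$.
The cocharacter $\beta$ scales $W$ with weight one.
We express $Z_{X,\omega}(T)$ through Hilbert series of the complexes $(\Omega^\bullet,dW\wedge)$, which are exact away from the critical locus.
It follows that poles can only come from critical points of $W$ fixed by $\beta$ (Proposition \ref{pr:poles}).
Such a point also produces a non-zero intersection number between two compact cycles, and this forces the required eigenvalue to occur (Proposition \ref{pr:eigenvalue}).

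The monodromy property was proved by Halle and Nicaise for abelian varieties \cite{HN11} and for Calabi--Yau varieties with an equivariant Kulikov model \cite{HN18}.
In both cases there is a single pole.
They also showed that the largest pole always gives an eigenvalue, and that a K3 surface can have more than one pole.
Further cases concern K3 surfaces with triple-point-free models \cite{Jas17}, Kummer surfaces \cite{Ove21}, and Hilbert schemes of points on surfaces \cite{Pag}.

The local conjecture for non-degenerate hypersurface singularities has been studied in \cite{Loe90,LVP11,ELT22}, among other works.
The closest one to this article is that of Larson, Payne and Stapledon \cite{LPS}, who proved the local motivic conjecture for simplicial Newton polyhedra.
In our notation, the local problem concerns a single equation $g(z)-t$, all of whose relevant maximal cones share a ray.
Our Lemma \ref{lm:positive} adapts their non-vanishing argument for local $h$-polynomials.
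Lemma \ref{lm:multiplicity} is a form of Stapledon's formula for monodromy eigenvalues \cite{Sta17}.
The cancellation of poles is obtained here in a different way, which applies to non-simplicial cones as well.
It uses a variant of Borisov's double Koszul complex \cite{Bor14}, which he also combined with sheaves on fans.

Section \ref{sc:prelim} fixes notation and states the results that we quote.
Section \ref{sc:potential} introduces the function $W$ and bounds the poles, and Section \ref{sc:monodromy} produces the eigenvalues.
The two theorems are deduced in Section \ref{sc:proof}.
Two lemmas of toric geometry are postponed to Section \ref{sc:lem}.

\section{Zeta functions and fans}\label{sc:prelim}

\subsection{Motivic zeta functions}

The ring $\cM$ is generated by $\bL^{-1}$ and the classes of complex varieties with a good action of $\hat\mu=\varprojlim\mu_m$.
Besides the scissor relations, one has $[V\times\bA^k]=[V]\bL^k$ for every linear action on $\bA^k$.

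For $m\ge1$, put $R(m):=\bC[[t^{1/m}]]$ and $K(m):=\bC((t^{1/m}))$.
A \emph{weak N\'eron model} over $R(m)$ of a smooth proper $K$-scheme $Y$ is a smooth separated $R(m)$-scheme $\mathcal U$ of finite type with generic fiber $Y_{K(m)}$ and $\mathcal U(R(m))=Y(K(m))$.
It is \emph{equivariant} if the Galois action of $\mu_m$ extends to a good action on $\mathcal U$.
Given such a model of $X$, let $U_k$ be the union of those components of the special fiber along which $\omega$ has order $k$.
The element $\int_{X(m)}|\omega|:=\sum_k[U_k]\bL^{-k}$ of $\cM$ does not depend on the model, and
\begin{align}
Z_{X,\omega}(T):=\sum_{m\ge1}\Big(\int_{X(m)}|\omega|\Big)T^m.
\end{align}
See \cite{HN18} for details.

We fix an isomorphism $\overline\bQ_\ell\cong\bC$ and a topological generator $\mathsf M$ of $\operatorname{Gal}(\overline K/K)$, the monodromy.
The cohomology of a $K$-scheme always means the $\ell$-adic cohomology of its base change to $\overline K$.

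\begin{theorem}[\cite{NS07,Nic11}]\label{th:trace}
For a smooth proper $K$-scheme $Y$, the number $\sum_i(-1)^i\Tr(\mathsf M^m\mid H^i(Y))$ is the Euler characteristic of the special fiber of any weak N\'eron model of $Y$ over $R(m)$.
\end{theorem}

\subsection{Newton subdivisions}\label{sc:newton}

For $u'\in N'_\bR$, put $h_i(u'):=-\min_{a\in\Delta_i}\la a,u'\ra$.
The cone $C^\vee$ consists of the vectors $u'+\sum s_ie_i^\ast$ with $s_i\ge h_i(u')$.
The functions $h_i$ are linear on the cones of the normal fan of $\Delta$.
So $C^\vee$ is generated by the vectors $e_i^\ast$ and $u'+\sum h_i(u')e_i^\ast$, where $u'$ runs over the primitive inner facet normals of $\Delta$.
We denote these generators by $\eta_j$ $(j\in J)$.
Since $\Delta$ is reflexive,
\begin{align}\label{eq:gorenstein}
\la\beta,\eta_j\ra=1\quad(j\in J).
\end{align}
In particular, $C$ has dimension $d$ and contains $\beta$ in its interior.
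We call a subcone of $C$ \emph{interior} if no $\eta_j$ vanishes on it.

Consider the monoid
\begin{align}
\Gamma:=\{(u,m)\in N\times\bZ_{\ge0}\mid u+m\nu\ge0\text{ on }C\}
\end{align}
and its subset $\Gamma_+$ where $m\ge1$.
For $\gamma=(u,m)\in\Gamma_+$, the zero locus of $u+m\nu$ is a cone $\xi(\gamma)\in\sS$.
For fixed $m$, only finitely many $(u,m)\in\Gamma$ have $\la\beta,u\ra$ below a given bound.

For $\xi\in\sS$, let $I(\xi):=\{i\mid f_{i,\xi}\ne0\}$.
Let $\bT_\xi$ be the complex torus with character lattice $M'\cap\vspan\xi$.
It has dimension $\dim\xi-|I(\xi)|$.
After dividing each $f_{i,\xi}$ by one of its monomials, the equations $f_{i,\xi}=0$ $(i\in I(\xi))$ define a subscheme $X_\xi\subset\bT_\xi$.
It is smooth of codimension $|I(\xi)|$ or empty.
Indeed, a linear relation among the $df_{i,\xi}$ at a point of $X_\xi$ would give a singular point of $F_\zeta$ for a face $\zeta$ of $\xi$.
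The linear function $\nu|_\xi$ is a rational cocharacter of $\bT_\xi$.
It defines an action of $\hat\mu$ on $\bT_\xi$ by translations, which preserves each hypersurface $f_{i,\xi}=0$.

For $u'\in N'$ and $m\ge1$, there is a unique lift $\hat u\in N$ of $u'$ such that $(\hat u,m)\in\Gamma_+$ and $I(\xi(\hat u,m))=\{1,\dots,r\}$.
Its coefficient of $e_i^\ast$ is $-\min(\la a,u'\ra+m\val(c_a))$, where $a$ runs over $A\cap(M'+e_i)$.
The other lifts in $\Gamma_+$ are $(\hat u+\sum k_ie_i^\ast,m)$ with $k_i\in\bZ_{\ge0}$.

We fix a simplicial subdivision $\sT$ of $\sS$ with the same rays.
Let $\sV\subset A$ be the set of generators of the rays.
Then $\nu(a)\in\bZ$ for $a\in\sV$.
We identify a cone of $\sT$ with its set of generators, so that the zero cone is $\emptyset$.
For $\rho\in\sT$, put
\begin{align}
\Bx(\rho):=M\cap\Big\{\sum_{a\in\rho}b_aa\ \Big|\ 0<b_a<1\Big\},\qquad
B_\rho(q):=\sum_{p\in\Bx(\rho)}q^{\deg p},
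\end{align}
where $\deg:=\sum_ie_i^\ast$ and $\Bx(\emptyset)=\{0\}$.

\subsection{Pure sheaves}\label{sc:pure}

Let $S:=\operatorname{Sym}N_\bC$, graded with $N$ in degree one, and let $\mathfrak m$ be the ideal generated by $N$.
For a cone $\xi\subset M_\bR$, put $S_\xi:=S/\xi^\perp S$.
A \emph{sheaf} $\cF$ on a fan consists of graded $S_\xi$-modules $\cF(\xi)$ with compatible restriction maps to faces.
It is \emph{pure} if each $\cF(\xi)$ is free of finite rank over $S_\xi$ and surjects onto the module $\cF(\partial\xi)$ of compatible sections on the proper faces.
We write $p_\xi(\cF;q)$ for the Hilbert series of $\cF(\xi)/\mathfrak m\cF(\xi)$.
For a face $\zeta\preceq\xi$, let $g_{\zeta,\xi}(q)$ be the toric $g$-polynomial of the cone $\xi/\zeta$, and let $g^\ast_{\zeta,\xi}(q)$ be that of its dual.
We put $g_{\zeta,\xi}:=0$ if $\zeta$ is not a face of $\xi$.

\begin{theorem}[\cite{BBFK02,BL03}]\label{th:pure}
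The following hold for rational fans.
\begin{enumerate}
\item For each cone $\zeta$ there is a pure sheaf $\cL_\zeta$ with $p_\xi(\cL_\zeta;q)=g_{\zeta,\xi}(q)$, such that $\cL_\zeta(\xi)\to\cL_\zeta(\partial\xi)$ is bijective modulo $\mathfrak m$ for $\xi\ne\zeta$.
\item Every pure sheaf is a finite direct sum of shifts of the sheaves $\cL_\zeta$.
\item The direct image of a pure sheaf under a subdivision is pure.
\end{enumerate}
\end{theorem}

We also use Stanley's identity \cite{Sta92}
\begin{align}\label{eq:stanley}
\sum_{\zeta\preceq\zeta'\preceq\xi}(-1)^{\dim\zeta'}g_{\zeta,\zeta'}(q)\,g^\ast_{\zeta',\xi}(q)=0\qquad(\zeta\ne\xi).
\end{align}

For $\rho\in\sT$, let $\cF_\rho$ be the direct image of $\cL_\rho$ from $\sT$ to $\sS$, and let $\overline\cF_\rho$ be its direct image to the fan of faces of $C$.
Their values on a cone $\xi$ have the same description.
One takes the polynomial ring $\bC[D_a\mid a\in\sV]$ and sets a monomial equal to zero unless its support together with $\rho$ is a cone of $\sT$ contained in $\xi$.
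An element $u\in N$ acts as $\sum_a\la a,u\ra D_a$.
The rank of this $S_\xi$-module is the number of cones $\sigma\in\sT$ with $\rho\subset\sigma\subset\xi$ and $\dim\sigma=\dim\xi$.

\section{The dual potential}\label{sc:potential}

\subsection{Critical cones}

Let $U\subset\bA^{\sV}$ be the set of points $(w_a)$ such that $\{a\mid w_a=0\}\in\sT$.
Let $G\subset\bG^\sV$ be the subgroup with character group $\bZ^\sV/N$.
The quotient $\cY:=[U/G]$ is a smooth toric Deligne--Mumford stack of dimension $d$ \cite{BCS05}.
For $\sigma\in\sT$, let $V_\sigma\subset\cY$ be defined by $w_a=0$ $(a\in\sigma)$, and let $O_\sigma\subset V_\sigma$ be the open orbit.
If $\sigma$ is interior, then $V_\sigma$ is proper.
We write $\cO(m\nu)$ for the line bundle of the divisor $\sum_am\nu(a)V_{\{a\}}$.
Each $(u,m)\in\Gamma$ gives a section
\begin{align}
\chi^{(u,m)}:=\prod_{a\in\sV}w_a^{\la a,u\ra+m\nu(a)}
\end{align}
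of this bundle.
The \emph{dual potential} is the regular function
\begin{align}
W:=\sum_{j\in J}\alpha_j\chi^{(\eta_j,0)}\qquad(\alpha_j\in\bC^\times)
\end{align}
on $\cY$.
By \eqref{eq:gorenstein}, it has weight one for the one-parameter subgroup $\beta$ of the dense torus.

We call $a\in\sigma$ an \emph{apex} of $\sigma\in\sT$ if some $\eta_j$ takes the value $1$ at $a$ and the value $0$ at the other generators of $\sigma$.
Let $\Ap(\sigma)$ be the set of apexes.
For $a\in\sigma$, the restriction of $\partial W/\partial w_a$ to $V_\sigma$ has one term for each such $\eta_j$.
So it vanishes identically unless $a\in\Ap(\sigma)$, and different apexes involve disjoint sets of coefficients $\alpha_j$.
By Bertini's theorem, we may choose the $\alpha_j$ so that the following holds.

\begin{condition}\label{cd:generic}
Let $\sigma\in\sT$.
\begin{enumerate}
\item If $\sigma$ is not interior, the zero scheme of $W|_{O_\sigma}$ is smooth of codimension one or empty.
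\item The common zero scheme on $O_\sigma$ of the $\partial W/\partial w_a$ with $a\in\Ap(\sigma)$ is smooth of codimension $|\Ap(\sigma)|$ or empty.
\end{enumerate}
\end{condition}

\begin{definition}\label{df:critical}
Suppose that $\sigma\in\sT$ satisfies $\beta\in\vspan\sigma$.
We write $\beta=\sum_{a\in\sigma}b_aa$ and put $c(\sigma):=\sum_ab_a\nu(a)$.
We call $\sigma$ \emph{critical} if, in addition, $W$ has a critical point on $O_\sigma$.
From now on,
\begin{align}
\Lambda:=\{c(\sigma)\mid\sigma\in\sT\text{ is critical}\}.
\end{align}
\end{definition}

\begin{lemma}\label{lm:crit}
For every $\rho\in\sT$, the critical locus $\Crit(W|_{V_\rho})$ is proper.
If $\rho$ has no apex, it is contained in $\Crit(W)$.
\end{lemma}
\begin{proof}
The function $W$ has weight one, so it vanishes at every critical point of $W|_{O_\sigma}$.
By Condition \ref{cd:generic}(1), there are no such points unless $\sigma$ is interior.
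Hence $\Crit(W|_{V_\rho})$ is a closed subset of a finite union of proper stacks.
If $\rho$ has no apex, the derivatives of $W$ in the directions normal to $V_\rho$ vanish along $V_\rho$.
This gives the second assertion.
\end{proof}

For a pure sheaf $\cF$ on $\sS$, we define an element of $\bZ((\bL^{-1}))[[T]]$ by
\begin{align}\label{eq:ZF}
Z(\cF):=\sum_{\gamma=(u,m)\in\Gamma_+}p_{\xi(\gamma)}(\cF;\bL)\,(1-\bL)^{d-\dim\xi(\gamma)}\,\bL^{-\la\beta,u\ra}T^m.
\end{align}
Here $\bL$ is treated as a variable.
The goal of this section is the following.

\begin{proposition}\label{pr:poles}
Let $\rho\in\sT$, and let $\cF$ be a shift of a direct summand of $\cF_\rho$.
\begin{enumerate}
\item The coefficients of $Z(\cF)$ lie in $\bZ[\bL^{\pm1}]$.
\item If $\rho$ has no apex, then $Z(\cF)$ has poles in $\Lambda$, as a series over $\bZ[\bL^{\pm1}]$.
\end{enumerate}
\end{proposition}

\subsection{Examples}

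In both examples, $r=1$, $P=\bP^{n+1}$ and $f_1=g/(z_1\cdots z_{n+1})$ for a polynomial $g$ of degree $n+2$.

\begin{example}\label{eg:fake}
Let $g=t+z_1+z_1^{n+2}+\dots+z_{n+1}^{n+2}$.
The monomials $1,z_1,z_2^{n+2},\dots,z_{n+1}^{n+2}$ span a maximal cone $\sigma$ of $\sS$, and $c(\sigma)=-n/(n+2)$.
The variety $X$ has good reduction, so $\ee(c(\sigma))$ is not an eigenvalue.
The generator corresponding to $z_1$ is an apex of $\sigma$.
The derivative of $W$ in this direction is non-zero at the point $O_\sigma$, so $\sigma$ is not critical.
\end{example}

\begin{example}\label{eg:node}
Suppose that the terms $t+z_1^2+\dots+z_{n+1}^2$ of $g$ span a maximal cone $\sigma$ of $\sS$.
This cone has no apex, and it is therefore critical.
We have $c(\sigma)=(1-n)/2$, and $\ee(c(\sigma))=(-1)^{n+1}$ is the eigenvalue in the Picard--Lefschetz formula for a node.
\end{example}

\subsection{Koszul complexes}

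For a pure sheaf $\cF$ on $\sS$, put
\begin{align}
\Kos(\cF):=\bigoplus_{\gamma\in\Gamma_+}\chi^\gamma\,\cF(\xi(\gamma))\otimes\bigwedge N_\bC.
\end{align}
For $\gamma'\in\Gamma$, the cone $\xi(\gamma+\gamma')$ is a face of $\xi(\gamma)$.
The restriction maps thus make $\Kos(\cF)$ a $\bC[\Gamma]$-module.
Let $\partial$ be the Koszul differential for the action of $N_\bC\subset S$ on $\cF$, which lowers the exterior degree.
Let $\delta:=\sum_j\alpha_j\chi^{(\eta_j,0)}\,\eta_j\wedge$.
Then $\partial\delta+\delta\partial$ is multiplication by $\sum_j\alpha_j\chi^{(\eta_j,0)}\eta_j$, where the last factor is an element of $S$.
This is zero, because $\eta_j$ vanishes on $\xi(\gamma+(\eta_j,0))$.

If $\phi$ has degree $k$ and $\theta\in\bigwedge^pN_\bC$, we give $\chi^{(u,m)}\phi\otimes\theta$ the cohomological degree $2k+p$ and the \emph{weight} $\bL^{k+p-\la\beta,u\ra}T^m$.
The differential $\partial+\delta$ is $\bC[\Gamma]$-linear, has degree one, and preserves weights.
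The construction is functorial and additive in $\cF$.

\begin{lemma}\label{lm:euler}
The cohomology of $\Kos(\cF)$ is finite-dimensional in each weight, and $Z(\cF)$ is the generating series of the Euler characteristics.
\end{lemma}
\begin{proof}
Fix a weight.
The corresponding subcomplex is finite-dimensional in each degree, and we filter it by $\la\beta,u\ra$.
The first page of the spectral sequence is the cohomology of $\partial$.
As $\cF(\xi)$ is free over $S_\xi$, the summand indexed by $\gamma$ contributes $(\cF(\xi)/\mathfrak m\cF(\xi))\otimes\bigwedge\xi^\perp$, where $\xi=\xi(\gamma)$.
The number $k+p$ is bounded on these spaces, so only finitely many $\gamma$ occur in the given weight.
Taking Euler characteristics gives \eqref{eq:ZF}.
\end{proof}

\begin{lemma}\label{lm:derham}
For $\rho\in\sT$, there is an isomorphism of $\bC[\Gamma]$-modules
\begin{align}\label{eq:derham}
H^\ast(\Kos(\cF_\rho))\cong\bigoplus_{m\ge1}\mathbb H^\ast\big(V_\rho,(\Omega^\bullet_{V_\rho},dW\wedge)\otimes\cO(m\nu)\big).
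\end{align}
\end{lemma}
\begin{proof}
Consider the sheaf of algebras $\mathcal B:=\cO_{V_\rho}[D_a\mid a\in\sV]/(w_aD_a\mid a\in\sV)$, on which $u\in N$ acts as $\sum\la a,u\ra D_a$.
The formulas above define differentials $\partial$ and $\delta$ on $\mathcal K:=\mathcal B\otimes\bigwedge N_\bC$.
The coefficient in $\mathcal B$ of a monomial with support $\tau$ is $\cO_{V_{\rho\cup\tau}}$ if $\rho\cup\tau\in\sT$, and it is zero otherwise.
By Lemma \ref{lm:vanishing}, the terms of $\mathcal K\otimes\cO(m\nu)$ have no higher cohomology.
The same lemma and the description of $\cF_\rho$ in Section \ref{sc:pure} give
$\bigoplus_{m\ge1}H^0(\mathcal K\otimes\cO(m\nu))=\Kos(\cF_\rho)$.

It remains to compare $\mathcal K$ with $(\Omega^\bullet_{V_\rho},dW\wedge)$.
We identify $u\in N$ with the logarithmic form $\sum\la a,u\ra\,dw_a/w_a$.
This embeds $\Omega^p_{V_\rho}$ in $\cO_{V_\rho}\otimes\bigwedge^p\rho^\perp\subset\mathcal K$, and $\delta$ restricts to $dW\wedge$.
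Consider the chart $\bA^\sigma$ of a maximal cone $\sigma\supset\rho$, and the basis $(\theta_a)_{a\in\sigma}$ of $N_\bC$ dual to $\sigma$.
There $\partial\theta_a=D_a$, and $(\mathcal K,\partial)$ is the tensor product of the complexes
\begin{align}
\bC[D_a]\otimes\textstyle\bigwedge[\theta_a]\quad(a\in\rho),\qquad
\bC[w_a,D_a]/(w_aD_a)\otimes\bigwedge[\theta_a]\quad(a\in\sigma\setminus\rho).
\end{align}
Their cohomology groups are $\bC$ and $\bC[w_a]\oplus\bC[w_a]\,w_a\theta_a$ respectively, and $w_a\theta_a=dw_a$.
So $\Omega^\bullet_{V_\rho}\to\mathcal K$ is a quasi-isomorphism for $\partial$.
The filtration by $k+p$ is finite in each degree, and it shows that the same holds for $\partial+\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:poles}}

We may assume that $\cF$ itself is a direct summand of $\cF_\rho$.
The cohomology sheaves of $(\Omega^\bullet_{V_\rho},dW\wedge)$ are coherent and supported on $\Crit(W|_{V_\rho})$, which is proper by Lemma \ref{lm:crit}.
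Hence \eqref{eq:derham} is finite-dimensional for each $m$.
The same is true of its direct summand $H^\ast(\Kos(\cF))$, and Lemma \ref{lm:euler} gives (1).

For each critical cone $\sigma$, choose $\gamma_\sigma=(u_\sigma,m_0)\in\Gamma_+$ with $\sigma\subset\xi(\gamma_\sigma)$, using a common $m_0$.
Then $\la a,u_\sigma\ra=-m_0\nu(a)$ for $a\in\sigma$.
So the section $s_\sigma:=\chi^{\gamma_\sigma}$ has no zeros on $O_\sigma$, and its weight is $\bL^{m_0c(\sigma)}T^{m_0}$.

We claim that the $s_\sigma$ have no common zero on $\Crit(W)$.
The set of common zeros is proper and invariant under the one-parameter subgroup $\beta$.
If it were non-empty, its image in the coarse moduli space would contain a fixed point.
That point would lie in an orbit $O_\sigma$ with $\beta\in\vspan\sigma$.
Then $\sigma$ would be critical, and $s_\sigma$ would not vanish at the point.
This proves the claim.

Now suppose that $\rho$ has no apex.
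By Lemma \ref{lm:crit}, the cohomology sheaves of $(\Omega^\bullet_{V_\rho},dW\wedge)$ are coherent sheaves on a thickening of $\Crit(W)$.
The $s_\sigma$ define a proper morphism from this thickening to a projective space, and $\cO(m_0\nu)$ is the pullback of $\cO(1)$.
We apply the Leray spectral sequence and Serre's finiteness theorem in each residue class of $m$ modulo $m_0$.
This shows that \eqref{eq:derham} is a finitely generated module over the polynomial ring in the $s_\sigma$.
So is its direct summand $H^\ast(\Kos(\cF))$.
The Hilbert series of each $H^i(\Kos(\cF))$ is therefore an element of $\bZ[\bL^{\pm1},T]$ divided by $\prod_\sigma(1-\bL^{m_0c(\sigma)}T^{m_0})$, and only finitely many $i$ occur.
By Lemma \ref{lm:euler}, this proves (2).
\qed

\section{Critical cones and monodromy eigenvalues}\label{sc:monodromy}

In this section we prove the following.

\begin{proposition}\label{pr:eigenvalue}
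For every $c\in\Lambda$, the number $\ee(c)$ is an eigenvalue of $\mathsf M$ on $H^\ast(X)$.
\end{proposition}

For $\rho\in\sT$, let $\ell(\rho)$ be the number of shifts of $\cL_C$ in a decomposition of $\overline\cF_\rho$ as in Theorem \ref{th:pure}(2).

\subsection{Multiplicities of eigenvalues}

\begin{lemma}[cf.~\cite{Sta17}]\label{lm:multiplicity}
Let $\rho\in\sT$ and $p\in\Bx(\rho)$.
If $\ell(\rho)>0$, then $\ee(\nu(p))$ is an eigenvalue of $\mathsf M$ on $H^\ast(X)$.
\end{lemma}
\begin{proof}
The eigenvalue $1$ occurs on $H^0(X)$, so we may assume that $\lambda:=\ee(\nu(p))\ne1$.
Let $\chi_\lambda$ denote the alternating sum of the multiplicities of $\lambda$ on a graded vector space.
For $\tau\in\sT$, let $b_\tau$ be the number of points $p'\in\Bx(\tau)$ with $\ee(\nu(p'))=\lambda$.

Let $P_C$ be the projective toric variety of the polytope $C\cap\{\deg=1\}$, and let $\overline H\subset(P_C)_K$ be the hypersurface $F=0$.
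For a non-zero face $C'\preceq C$, let $H_{C'}$ be the intersection of $\overline H$ with the corresponding orbit.
Each $H_{C'}$ is smooth, since a singular point would specialize to a singular point of an initial form.

\emph{Step 1.}
We show that
\begin{align}\label{eq:acampo}
\chi_\lambda(H_c^\ast(H_{C'}))=(-1)^{\dim C'}\sum_{\tau\in\sT}b_\tau\,p_{C'}(\overline\cF_\tau;1).
\end{align}
Both sides vanish if $\dim C'=1$.
Otherwise, we apply Lemma \ref{lm:neron}(1) to the closure of $H_{C'}$ in a smooth projective toric variety.
We then apply Theorem \ref{th:trace} to this closure and to its boundary strata.
By additivity, the alternating trace of $\mathsf M^m$ on $H_c^\ast(H_{C'})$ is the Euler characteristic of the part of the special fiber outside the closure of the boundary.
This part is a disjoint union of products of tori with the hypersurfaces $H_\xi:=\{F_\xi=0\}$, where $\xi\subset C'$ and $H_\xi$ lies in a torus of dimension $\dim\xi-1$.
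The torus factor is trivial exactly when $\dim\xi=\dim C'$.
Such a cone occurs once if $m\nu|_\xi$ is integral on $M\cap\vspan C'$, and does not occur otherwise.

By \cite{Kou76}, $(-1)^{\dim\xi}\chi(H_\xi)$ is the normalized volume of $\xi\cap\{\deg=1\}$.
This volume is the sum of the orders of the groups $Q_\sigma:=(M\cap\vspan C')/\bZ\sigma$, over the cones $\sigma\in\sT$ of full dimension in $\xi$.
Orthogonality of characters now gives
\begin{align}
\sum_i(-1)^i\Tr(\mathsf M^m\mid H^i_c(H_{C'}))=(-1)^{\dim C'}\sum_{\substack{\sigma\subset C'\\ \dim\sigma=\dim C'}}\ \sum_{p'\in Q_\sigma}\ee(\nu|_\sigma(p'))^m
\end{align}
for all $m\ge1$.
The sets $\Bx(\tau)$ with $\tau\subset\sigma$ together form a system of representatives of $Q_\sigma$.
The number of cones $\sigma$ in the sum that contain $\tau$ is $p_{C'}(\overline\cF_\tau;1)$.
This proves \eqref{eq:acampo}.

\emph{Step 2.}
Along the orbit of $C'$, the cohomology sheaves of the intersection complex of $P_C$, normalized to start in degree zero, are constant and lie in even degrees.
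Their total rank is $g^\ast_{C',C}(1)$ \cite{Fie91,DL91}.
Since $\overline H$ is transversal to the orbits, the same holds for its intersection complex.
Let $\ell(\tau,C'')$ be the number of shifts of $\cL_{C''}$ in $\overline\cF_\tau$.
By \eqref{eq:acampo} and \eqref{eq:stanley},
\begin{align}
\chi_\lambda(I\!H^\ast(\overline H))
&=\sum_\tau b_\tau\sum_{C''\preceq C'\preceq C}(-1)^{\dim C'}\ell(\tau,C'')\,g_{C'',C'}(1)\,g^\ast_{C',C}(1)\\
&=(-1)^d\sum_\tau b_\tau\,\ell(\tau).
\end{align}
The face $C'=0$ contributes nothing, because $b_\emptyset=0$.
All terms of the last sum are non-negative, and the term $\tau=\rho$ is positive.
Hence $\lambda$ is an eigenvalue on $I\!H^\ast(\overline H)$.

\emph{Step 3.}
Let $L_i$ be the line bundle on $P$ with polytope $\Delta_i$.
Let $\widetilde P\to P$ be the bundle of lines in $\bigoplus L_i^{-1}$, and let $\widetilde H\subset\widetilde P_K$ be the hypersurface $F=0$.
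It is smooth because $X$ is a smooth complete intersection, and $\widetilde H\to\overline H$ is a resolution.
By the decomposition theorem \cite{BBD82}, $\lambda$ is an eigenvalue on $H^\ast(\widetilde H)$.
The complement $\widetilde P_K\setminus\widetilde H$ is an $\bA^{r-1}$-bundle over $P_K\setminus X$, and $\mathsf M$ acts trivially on the cohomology of $P_K$ and $\widetilde P_K$.
So the generalized $\lambda$-eigenspaces of $H^i(\widetilde H)$ and $H^{i-2r+2}(X)$ are isomorphic.
\end{proof}

\subsection{A non-zero intersection number}

The choice of a maximal cone in the next proof, and its partition according to signs, follow \cite{LPS}.

\begin{lemma}\label{lm:positive}
Let $\sigma$ be a critical cone, $\beta=\sum_{a\in\sigma}b_aa$, and $\rho:=\{a\in\sigma\mid b_a\notin\bZ\}$.
Then $\ell(\rho)>0$.
\end{lemma}
\begin{proof}
Enlarging $\sigma$ does not change $\rho$, so we may assume that $\sigma$ is maximal among the critical cones.
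By \eqref{eq:gorenstein}, we have $b_a=1$ for $a\in\Ap(\sigma)$.
Put
\begin{align}
\sigma_+:=\{a\in\sigma\setminus\rho\mid b_a\ge1\},\qquad
\sigma_-:=\{a\in\sigma\setminus\rho\mid b_a\le0\}\cup\Ap(\sigma).
\end{align}
Then $\sigma_+\cup\sigma_-=\sigma\setminus\rho$ and $\sigma_+\cap\sigma_-=\Ap(\sigma)$.

We check that $\rho\cup\sigma_+$ and $\rho\cup\sigma_-$ are interior.
If $\eta_j$ vanishes on $\rho$, then
\begin{align}
1=\sum_{a\in\sigma\setminus\rho}b_a\la a,\eta_j\ra.
\end{align}
Hence $\eta_j$ does not vanish on $\sigma_+$.
If it vanished on $\sigma_-$, all terms of the sum would be non-negative integers.
Then $\eta_j$ would take the value $1$ at one element of $\sigma$ and $0$ at the others.
That element would be an apex, and so belong to $\sigma_-$, a contradiction.

Let $\mathrm D_a$ be the rational cohomology class of the divisor $V_{\{a\}}$.
The stack $V_{\rho\cup\sigma_-}$ is proper, and $V_\sigma$ is its transversal intersection with the divisors indexed by $\sigma_+\setminus\Ap(\sigma)$.
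Therefore
\begin{align}\label{eq:intersection}
\int_{V_{\rho\cup\sigma_-}}\prod_{a\in\sigma_+}\mathrm D_a=\int_{V_\sigma}\prod_{a\in\Ap(\sigma)}\mathrm D_a.
\end{align}
The function $W$ vanishes on $V_\sigma$, because $\sigma$ is interior.
So $\Crit(W)\cap V_\sigma$ is the zero locus of the section $(\partial W/\partial w_a)_{a\in\Ap(\sigma)}$ of the bundle $\bigoplus_{a\in\Ap(\sigma)}\cO(-V_{\{a\}})$ on $V_\sigma$.
This locus is non-empty and proper.
By the maximality of $\sigma$, it lies in $O_\sigma$, whose coarse space is affine.
It is thus finite, and Condition \ref{cd:generic}(2) gives $\dim V_\sigma=|\Ap(\sigma)|$.
The top Chern number of the bundle is then positive.
Hence \eqref{eq:intersection} is non-zero.

The assignment $D_a\mapsto\mathrm D_a$ defines a ring homomorphism
\begin{align}
\overline\cF_\rho(C)/\mathfrak m\overline\cF_\rho(C)\to H^\ast(V_{\rho\cup\sigma_-},\bC).
\end{align}
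It follows that the monomial $\prod_{a\in\sigma_+}D_a$ is non-zero modulo $\mathfrak m$.
On the other hand, it restricts to zero on $\partial C$, because $\rho\cup\sigma_+$ is interior.
So $\overline\cF_\rho(C)\to\overline\cF_\rho(\partial C)$ is not injective modulo $\mathfrak m$.
By Theorem \ref{th:pure}(1) and (2), a shift of $\cL_C$ must occur in $\overline\cF_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:eigenvalue}]
Let $c=c(\sigma)$ with $\sigma$ critical, and let $\rho$ be as in Lemma \ref{lm:positive}.
The point $p:=\beta-\sum_{a\in\sigma}\lfloor b_a\rfloor a$ lies in $\Bx(\rho)$, and $\nu(p)\equiv c\pmod{\bZ}$.
The proposition follows from Lemmas \ref{lm:multiplicity} and \ref{lm:positive}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:hodge}}\label{sc:proof}

\subsection{A decomposition of the zeta function}

For $\xi\in\sS$ and $I\subset I(\xi)$, let $\xi_I$ be the face of $\xi$ on which $e_i^\ast=0$ for all $i\notin I$.
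We define a class in $\cM$ by
\begin{align}\label{eq:G}
G_\xi:=\sum_{I\subset I(\xi)}(-1)^{|I(\xi)\setminus I|}\,\bL^{|I|}\,(\bL-1)^{\dim\bT_\xi-\dim\bT_{\xi_I}}\,[X_{\xi_I}].
\end{align}
In other words, $G_\xi$ is the integral over $\bT_\xi$ of the constructible function
\begin{align}\label{eq:integrand}
\prod_{i\in I(\xi)}\big(\bL\cdot\mathbf 1_{\{f_{i,\xi}=0\}}-1\big).
\end{align}
Since $g_{\xi,\xi}=1$, there are unique classes $\Pi_\zeta\in\cM$ $(\zeta\in\sS)$ such that
\begin{align}\label{eq:Pi}
(-1)^{\dim\xi}G_\xi=\sum_{\zeta\preceq\xi}g_{\zeta,\xi}(\bL)\,\Pi_\zeta\qquad(\xi\in\sS).
\end{align}

Given $\zeta\in\sS$, take $\rho\in\sT$ of full dimension in $\zeta$.
Then $\cF_\rho(\zeta)=S_\zeta$ and $\cF_\rho(\partial\zeta)=0$, so $\cL_\zeta$ is a direct summand of $\cF_\rho$.
By Proposition \ref{pr:poles}(1), the series $Z(\cL_\zeta)$ can be regarded as an element of $\cM[[T]]$.

\begin{proposition}\label{pr:formula}
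In $\cM[[T]]$, one has
\begin{align}\label{eq:formula}
Z_{X,\omega}(T)=(-1)^d\,\bL^{-r}\sum_{\zeta\in\sS}\Pi_\zeta\,Z(\cL_\zeta).
\end{align}
\end{proposition}
\begin{proof}
We first compute in the free $\bZ((\bL^{-1}))$-module on symbols $[X_\xi]$ $(\xi\in\sS)$, where $G_\xi$ and $\Pi_\zeta$ are defined by \eqref{eq:G} and \eqref{eq:Pi}.
By \eqref{eq:ZF} and Theorem \ref{th:pure}(1), the coefficient of $T^m$ on the right-hand side of \eqref{eq:formula} is
\begin{align}\label{eq:coefficient}
\bL^{-r}\sum_{u:\ (u,m)\in\Gamma}(\bL-1)^{d-\dim\xi(u,m)}\,G_{\xi(u,m)}\,\bL^{-\la\beta,u\ra}.
\end{align}
We group the terms according to the image $u'\in N'$ of $u$.
Write $u=\hat u+\sum k_ie_i^\ast$ and $\xi:=\xi(\hat u,m)$.
Then $\xi(u,m)=\xi_I$ with $I=\{i\mid k_i=0\}$.
We have $\sum_{k\ge1}\bL^{-k}=(\bL-1)^{-1}$ and $d-\dim\xi_I-(r-|I|)=n+r-\dim\bT_{\xi_I}$.
So the terms over $u'$ add up to
\begin{align}
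\bL^{-r-\la\beta,\hat u\ra}\sum_{I\subset\{1,\dots,r\}}(\bL-1)^{n+r-\dim\bT_{\xi_I}}G_{\xi_I}
=(\bL-1)^{d-\dim\xi}\,[X_\xi]\,\bL^{-\la\beta,\hat u\ra},
\end{align}
by M\"obius inversion of \eqref{eq:G}.
Thus \eqref{eq:coefficient} equals $\sum_\xi\kappa_{\xi,m}[X_\xi]$, where
\begin{align}\label{eq:kappa}
\kappa_{\xi,m}:=(\bL-1)^{d-\dim\xi}\sum_{u'\in N':\ \xi(\hat u,m)=\xi}\bL^{-\la\beta,\hat u\ra}.
\end{align}

The coefficients on the right-hand side of \eqref{eq:formula} are $\bZ[\bL^{\pm1}]$-linear combinations of the symbols.
Hence all $\kappa_{\xi,m}$ are Laurent polynomials, and we may replace the symbols by the corresponding classes in $\cM$.
By Lemma \ref{lm:neron}(2), the sum $\sum_\xi\kappa_{\xi,m}[X_\xi]$ then becomes $\int_{X(m)}|\omega|$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Here $\sT=\sS$, $\cF_\rho=\cL_\rho$, and $g_{\zeta,\xi}=1$ whenever $\zeta\preceq\xi$.
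So \eqref{eq:Pi} gives
\begin{align}\label{eq:simplicial}
\Pi_\rho=(-1)^{\dim\rho}\sum_{\xi\preceq\rho}G_\xi.
\end{align}

\begin{lemma}\label{lm:pyramid}
If $\rho$ has an apex, then $\Pi_\rho=0$.
\end{lemma}
\begin{proof}
Let $a\in M'+e_i$ be an apex of $\rho$, with the corresponding functional $\eta_j$.
Let $\xi\preceq\rho$ be a face containing $a$, and put $\zeta:=\xi\setminus\{a\}$.
By \eqref{eq:simplicial}, it suffices to show that $G_\xi=-G_\zeta$.
The functional $\eta_j$ is integral, and takes values in $[0,1]$ on the simplex $\xi\cap\{\deg=1\}$.
So $a$ is the only exponent of $F_\xi$ outside $\zeta$.

If $i\notin I(\zeta)$, then $f_{i,\xi}$ is a monomial and $\bT_\xi=\bT_\zeta$.
The $i$-th factor of \eqref{eq:integrand} is $-1$, as required.

Otherwise, take $a'\in\zeta\cap A\cap(M'+e_i)$.
The character $s:=z^{a-a'}$ has value $1$ under $\eta_j$, and gives an equivariant splitting $\bT_\xi=\bT_\zeta\times\bG$.
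After dividing by the monomial of $a'$, we have $f_{i,\xi}=\overline c_as+f_{i,\zeta}$, and the other initial forms do not involve $s$.
The hypersurface $f_{i,\xi}=0$ maps isomorphically onto the open set $f_{i,\zeta}\ne0$ of $\bT_\zeta$.
So the integral of the $i$-th factor of \eqref{eq:integrand} along $\bG$ is
\begin{align}
\bL\cdot\mathbf 1_{\{f_{i,\zeta}\ne0\}}-(\bL-1)=-\big(\bL\cdot\mathbf 1_{\{f_{i,\zeta}=0\}}-1\big).
\end{align}
Again $G_\xi=-G_\zeta$.
\end{proof}

By Lemma \ref{lm:pyramid}, only the cones without an apex contribute to \eqref{eq:formula}.
Proposition \ref{pr:poles}(2) shows that $Z_{X,\omega}(T)$ has poles in $\Lambda$.
Together with Proposition \ref{pr:eigenvalue}, this proves Theorem \ref{th:main}.
\qed

\subsection{Proof of Theorem \ref{th:hodge}}

For $\xi\in\sS$, define the polynomials $h^\ast_\xi$ and $l^\ast_\xi$ by
\begin{align}\label{eq:hstar}
\frac{h^\ast_\xi(q)}{(1-q)^{\dim\xi}}=\sum_{p\in M\cap\xi}q^{\deg p},\qquad
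h^\ast_\xi(q)=\sum_{\zeta\preceq\xi}g_{\zeta,\xi}(q)\,l^\ast_\zeta(q).
\end{align}
For $\xi\ne0$, let $H_\xi$ again be the non-degenerate hypersurface $F_\xi=0$ in the torus with character lattice $M\cap\vspan\xi\cap\{\deg=0\}$.
We use the formula of Batyrev and Borisov \cite{BB96}, in the form given by Borisov and Mavlyutov \cite{BM03}:
\begin{align}\label{eq:BB}
xy\,E(H_\xi)-(xy-1)^{\dim\xi-1}=(-1)^{\dim\xi}\sum_{\zeta\preceq\xi}g_{\zeta,\xi}(xy)\,y^{\dim\zeta}\,l^\ast_\zeta(x/y).
\end{align}

The left-hand side of \eqref{eq:BB} equals $E(G_\xi)$.
To see this, we project $H_\xi$ to $\bT_\xi$, and stratify $\bT_\xi$ according to which of the $f_{i,\xi}$ $(i\in I(\xi))$ vanish.
Over a stratum where exactly $k$ of them are non-zero, the projection is a trivial bundle.
The class $\Phi$ of its fiber satisfies
\begin{align}
\bL\Phi-(\bL-1)^{|I(\xi)|-1}=(-1)^k(\bL-1)^{|I(\xi)|-k},
\end{align}
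and this is the value of \eqref{eq:integrand} on the stratum.
Comparing \eqref{eq:BB} with \eqref{eq:Pi}, we obtain
\begin{align}\label{eq:EPi}
E(\Pi_\zeta)=y^{\dim\zeta}\,l^\ast_\zeta(x/y).
\end{align}

Every point of $M\cap\xi$ can be written uniquely as $p+\sum k_aa$, where $p\in\Bx(\rho)$, $k_a\in\bZ_{\ge0}$, and $\rho\cup\{a\mid k_a>0\}$ is a cone of $\sT$ contained in $\xi$.
Hence $h^\ast_\xi(q)=\sum_\rho B_\rho(q)\,p_\xi(\cF_\rho;q)$.
Let $\mu_{\rho,\zeta}(q)$ be the graded multiplicity of $\cL_\zeta$ in $\cF_\rho$.
Then \eqref{eq:hstar} gives
\begin{align}\label{eq:lstar}
l^\ast_\zeta(q)=\sum_{\rho\in\sT}B_\rho(q)\,\mu_{\rho,\zeta}(q).
\end{align}

Suppose that $E(\Pi_\zeta)\ne0$.
By \eqref{eq:EPi} and \eqref{eq:lstar}, the sheaf $\cL_\zeta$ is a shift of a direct summand of some $\cF_\rho$ with $\Bx(\rho)\ne\emptyset$.
Such a cone $\rho$ has no apex, since the corresponding $\eta_j$ would take a value strictly between $0$ and $1$ on $\Bx(\rho)$.
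By Proposition \ref{pr:poles}(2), the series $Z(\cL_\zeta)$ has poles in $\Lambda$.
Applying $E$ to \eqref{eq:formula}, we conclude that $E(Z_{X,\omega}(T))$ has poles in $\Lambda$.
Proposition \ref{pr:eigenvalue} completes the proof.
\qed

\section{Technical lemmas}\label{sc:lem}

\subsection{A lemma on weak N\'eron models}

A \emph{block} is a subset $u'+\sum_{v\in\Theta}\bZ_{\ge0}v$ of $N'$, where $u'$ lies in the relative interior of a cone of $\Sigma$, and $\Theta$ is a possibly empty set of primitive generators of that cone.

\begin{lemma}\label{lm:neron}
Let $m\ge1$.
\begin{enumerate}
\item The lattice $N'$ is a finite disjoint union of blocks, on each of which the cone $\xi=\xi(\hat u,m)$ is constant.
There is an equivariant weak N\'eron model of $X$ over $R(m)$ whose special fiber is the disjoint union over the blocks of the varieties
\begin{align}\label{eq:component}
\bA^{\Theta}\times\bG^{d-\dim\xi-|\Theta|}\times X_\xi.
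\end{align}
The group $\mu_m$ acts diagonally on the first two factors.
The closures of the boundary strata of $X$ are weak N\'eron models of these strata, and they meet \eqref{eq:component} along the coordinate subspaces of $\bA^\Theta$.
\item One has $\int_{X(m)}|\omega|=\sum_{\xi:\,X_\xi\ne\emptyset}\kappa_{\xi,m}[X_\xi]$, where $\kappa_{\xi,m}$ is given by \eqref{eq:kappa}.
\end{enumerate}
Part (1) holds for every non-degenerate system with $\Delta$ of full dimension, whether or not $\Delta$ is reflexive or $X$ is Calabi--Yau.
\end{lemma}
\begin{proof}
The lattice points in the relative interior of a $k$-dimensional cone of $\Sigma$ form a copy of $\bZ_{>0}^k$.
We embed it in the compact space $(\bZ_{>0}\cup\{\infty\})^k$, in which the closures of the blocks form a basis of open sets.
Take a point of this space, and let $\Theta$ be the set of its infinite coordinates.
Since $\Sigma$ refines the normal fan of $\Delta_i$, the elements of $\Theta$ attain their minima simultaneously on a face of $\Delta_i$.
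If the coordinates in $\Theta$ are large and the others are fixed, the minima defining $\hat u$ are attained only on these faces.
Then $\xi(\hat u,m)$ does not depend on the coordinates in $\Theta$.
By compactness, finitely many blocks on which $\xi$ is constant cover $\bZ_{>0}^k$.
The difference of two blocks is a finite disjoint union of blocks, so we can make the covering disjoint.

For each block, take the affine toric $R(m)$-scheme of the cone spanned by $\Theta$.
We glue it to $P_{K(m)}$ along its generic fiber, using the translation by $t^{u'/m}$.
The convex hulls of the blocks are disjoint, so the result $\mathcal P$ is a smooth separated toric scheme over $R(m)$.
It carries a good action of $\mu_m$.
The valuation of any $K(m)$-point of $P$ lies in the closure of a block, so the point extends to $\mathcal P$.

On the chart of a block, we divide $f_i$ by one of its terms that contributes to $f_{i,\xi}$.
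The result is regular.
Its reduction is $f_{i,\xi}$ divided by a monomial, and it does not involve the coordinates indexed by $\Theta$.
As $X_\xi$ is a smooth complete intersection or empty, the closure of $X_{K(m)}$ in $\mathcal P$ is smooth over $R(m)$ with special fiber \eqref{eq:component}.
The same argument applies to the boundary strata.
The Galois action on $\bT_\xi$ is the one described in Section \ref{sc:newton}, because $u'=-m\nu|_\xi$ on $M'\cap\vspan\xi$.
This proves (1).

In the normalization above, $f_i$ is multiplied by the power of $t^{1/m}$ with exponent $\la e_i,\hat u\ra$.
Hence $\omega$ has order $\la\beta,\hat u\ra$ along \eqref{eq:component}, where $u'$ is the base point of the block.
Along the boundary divisor of a ray $v$, it has order $\sum_ih_i(v)-1$.
If $X_\xi\ne\emptyset$ and $v\in\Theta$, then $X$ meets this divisor by Hensel's lemma.
Since $\omega$ has no zeros, $\sum_ih_i(v)=1$.
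So adding $v$ to a point of the block raises $\la\beta,\hat u\ra$ by one.
The contribution of the block to $\kappa_{\xi,m}[X_\xi]$ is therefore
\begin{align}
\frac{(\bL-1)^{d-\dim\xi}}{(1-\bL^{-1})^{|\Theta|}}\,\bL^{-\la\beta,\hat u\ra}[X_\xi]
=\bL^{|\Theta|}(\bL-1)^{d-\dim\xi-|\Theta|}\,[X_\xi]\,\bL^{-\la\beta,\hat u\ra}.
\end{align}
This is the contribution of \eqref{eq:component} to $\int_{X(m)}|\omega|$, and (2) follows.
\end{proof}

\subsection{A lemma on the line bundles $\cO(m\nu)$}

The following is a version of Demazure's vanishing theorem.

\begin{lemma}\label{lm:vanishing}
Let $\tau\in\sT$ and $m\ge1$.
Then $H^i(V_\tau,\cO(m\nu))=0$ for $i>0$.
The sections $\chi^{(u,m)}$ with $(u,m)\in\Gamma$ and $\tau\subset\xi(u,m)$ form a basis of $H^0(V_\tau,\cO(m\nu))$.
\end{lemma}
\begin{proof}
The cohomology is graded by $u\in N$.
Put $v:=u+m\nu$.
On the chart of a cone $\sigma\supset\tau$, the part of degree $u$ is spanned by $\prod w_a^{v(a)}$ if $v|_\tau=0$ and $v|_\sigma\ge0$, and it is zero otherwise.

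Assume that $v|_\tau=0$.
The cones containing $\tau$ define a fan in $M_\bR/\vspan\tau$, whose support is the image of $C$.
The function $v$ descends to a convex piecewise linear function $\overline v$ on this convex cone.
The usual \v Cech computation \cite[Section 9.1]{CLS11} identifies the part of degree $u$ of $H^i$ with the reduced cohomology $\widetilde H^{i-1}(\{\overline v<0\},\bC)$.
The set $\{\overline v<0\}$ is convex, so this group vanishes unless $i=0$ and the set is empty.
In that case $v\ge0$ near a point of the relative interior of $\tau$, where $v$ vanishes.
By convexity, this is equivalent to $v\ge0$ on $C$.
\end{proof}

\begin{thebibliography}{BBFK02}

\bibitem[Bat94]{Bat94}
V.~V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[BB96]{BB96}
V.~V.~Batyrev and L.~A.~Borisov, \emph{Mirror duality and string-theoretic Hodge numbers}, Invent. Math. \textbf{126} (1996).

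\bibitem[BBD82]{BBD82}
A.~A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BBFK02]{BBFK02}
G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002).

\bibitem[BCS05]{BCS05}
L.~A.~Borisov, L.~Chen, and G.~G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[BL03]{BL03}
P.~Bressler and V.~A.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. \textbf{135} (2003).

\bibitem[BM03]{BM03}
L.~A.~Borisov and A.~R.~Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. \textbf{180} (2003).

\bibitem[Bor14]{Bor14}
L.~A.~Borisov, \emph{On stringy cohomology spaces}, Duke Math. J. \textbf{163} (2014).

\bibitem[CLS11]{CLS11}
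D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem[DL91]{DL91}
J.~Denef and F.~Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. \textbf{106} (1991).

\bibitem[ELT22]{ELT22}
A.~Esterov, A.~Lemahieu, and K.~Takeuchi, \emph{On the monodromy conjecture for non-degenerate hypersurfaces}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[Fie91]{Fie91}
K.-H.~Fieseler, \emph{Rational intersection cohomology of projective toric varieties}, J. Reine Angew. Math. \textbf{413} (1991).

\bibitem[HN11]{HN11}
L.~H.~Halle and J.~Nicaise, \emph{Motivic zeta functions of abelian varieties, and the monodromy conjecture}, Adv. Math. \textbf{227} (2011).

\bibitem[HN18]{HN18}
L.~H.~Halle and J.~Nicaise, \emph{Motivic zeta functions of degenerating Calabi--Yau varieties}, Math. Ann. \textbf{370} (2018).

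\bibitem[Jas17]{Jas17}
A.~Jaspers, \emph{The global monodromy property for K3 surfaces allowing a triple-point-free model}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017).

\bibitem[Kou76]{Kou76}
A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976).

\bibitem[Loe90]{Loe90}
F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques, polyn\^omes de Bernstein, et poly\`edres de Newton}, J. Reine Angew. Math. \textbf{412} (1990).

\bibitem[LPS]{LPS}
M.~Larson, S.~Payne, and A.~Stapledon, \emph{The local motivic monodromy conjecture for simplicial nondegenerate singularities}, arXiv:2209.03553.

\bibitem[LVP11]{LVP11}
A.~Lemahieu and L.~Van Proeyen, \emph{Monodromy conjecture for nondegenerate surface singularities}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[Nic11]{Nic11}
J.~Nicaise, \emph{A trace formula for varieties over a discretely valued field}, J. Reine Angew. Math. \textbf{650} (2011).

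\bibitem[NS07]{NS07}
J.~Nicaise and J.~Sebag, \emph{Motivic Serre invariants, ramification, and the analytic Milnor fiber}, Invent. Math. \textbf{168} (2007).

\bibitem[Ove21]{Ove21}
O.~Overkamp, \emph{Degeneration of Kummer surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021).

\bibitem[Pag]{Pag}
L.~Pagano, \emph{Motivic zeta function of the Hilbert schemes of points on a surface}, preprint.

\bibitem[Sta92]{Sta92}
R.~P.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[Sta17]{Sta17}
A.~Stapledon, \emph{Formulas for monodromy}, Res. Math. Sci. \textbf{4} (2017).

\end{thebibliography}

\end{document}
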